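\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\SL{SL}

\def\bQ{{\mathbf{Q}}} \def\bZ{{\mathbf{Z}}} \def\bR{{\mathbf{R}}}
\def\bC{{\mathbf{C}}} \def\bP{{\mathbf{P}}}
\def\cM{{\mathcal M}} \def\cD{{\mathcal D}} \def\fH{{\mathfrak H}}
\def\rB{{\mathrm B}} \def\rE{{\mathrm E}} \def\rH{{\mathrm H}}
\def\id{{\rm id}} \def\an{{\rm an}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short computation of the cohomology of $\cM_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taelman has expressed the cohomology of the stack $\cM_1$ of genus one curves, with coefficients in $\bZ[\frac12]$, in terms of the cohomology of $\SL_2\bZ$. We prove his theorem by an induction that uses cup products and one long exact sequence. With one more lemma the same proof works over $\bZ$, which answers a question he left open. We also give a short proof of his splitting theorem for tori of arbitrary dimension.
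\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{The cohomology of $\cM_1$}
Let $\cM_1$ and $\cM_{1,1}$ be the moduli stacks over $\bC$ of genus one curves and of elliptic curves, and let $J\colon\cM_1\to\cM_{1,1}$ be the Jacobian map. On homotopy types, $J$ is a fibration over $\rB\SL_2\bZ$ with fiber $\bC\bP^\infty\times\bC\bP^\infty$ (see \S\ref{sec:type}). For a subring $R$ of $\bQ$, its Leray spectral sequence has no odd rows and reads
\begin{equation}\label{eq:leray}
	E_2^{p,2k}=\rH^p(\SL_2\bZ,\,\Sym^k(R^2))\Longrightarrow\rH^{p+2k}(\cM_1^\an,R).
\end{equation}
If $6$ is invertible in $R$ then only the columns $p=0,1$ are non-zero, and there is no room for differentials. The main theorem of \cite{Taelman} says that at the prime $3$ there are still no differentials, and no extension problems either.

\begin{theorem}[Taelman]\label{thm:half}
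For all $n$ we have
\[
	\rH^n(\cM_1^\an,\,\bZ[\tfrac12])\cong\bigoplus_{p+2k=n}\rH^p(\SL_2\bZ,\,\Sym^k(\bZ[\tfrac12]^2)).
\]
\end{theorem}

The proof in \cite{Taelman} first splits the cochain complex of a torus by an explicit formula. It then passes to a simplicial model of the classifying space, and computes the resulting cosimplicial modules using the derived functors of Dold and Puppe and a theorem of Quillen.

Our proof omits all three steps. The universal curve has an Euler class $e$ of degree $2$, with coefficients in the first homology of the fibers. By a Leray--Hirsch argument it suffices to construct divided powers $e_k$ of $e$. The Koszul sequence in two variables produces $e_k$ from $e_{k-1}$ as soon as the single class $e\wedge e$ vanishes. Since $e$ has even degree, this class equals its own negative, and the theorem follows. The details are in sections \ref{sec:type} and \ref{sec:half}.

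In section \ref{sec:integral} we show that $e\wedge e$ vanishes even when $2$ is not inverted. This gives the following.

\begin{theorem}\label{thm:integral}
The spectral sequence \eqref{eq:leray} degenerates at $E_2$ for $R=\bZ$, and for all $n$ we have
\[
	\rH^n(\cM_1^\an,\,\bZ)\cong\bigoplus_{p+2k=n}\rH^p(\SL_2\bZ,\,\Sym^k(\bZ^2)).
\]
\end{theorem}

Taelman \cite[\S4]{Taelman} treats $n\leq9$ by comparison with the mod $2$ computations of Furusawa, Tezuka and Yagita \cite{FTY}, and leaves the degeneration in higher degrees open. The groups on the right have been determined by Callegaro, Cohen and Salvetti \cite{CCS}, so Theorem \ref{thm:integral} determines all the integral cohomology groups of $\cM_1^\an$.

\subsection{Tori of arbitrary dimension}\label{subsec:notation}
The following notation is used throughout. Let $\Lambda$ be a free abelian group of finite rank $d$, let $T=\Lambda\otimes\bR/\bZ$, and let $G$ be a subgroup of $\Aut\Lambda$. Let $\rB T$ be the realization of the nerve of $T$. The group $G$ acts on $\rB T$ and fixes its base point, and
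\[
	X:=(\rE G\times\rB T)/G
\]
is a classifying space for $T\rtimes G$. It fibers over $\rB G$ with fiber $\rB T$. For a subring $R$ of $\bQ$ we put $V=\Hom(\Lambda,R)$. As $\rB T\simeq(\bC\bP^\infty)^d$, the ring $\rH^\bullet(\rB T,R)$ is the symmetric algebra on $V=\rH^2(\rB T,R)$. We write $C_\bullet$ and $C^\bullet$ for singular chains and cochains, and $\cD$ for the bounded below derived category of $R[G]$-modules.

In \cite[\S3.2]{Taelman}, Theorem \ref{thm:half} is deduced from a more general statement. It is phrased there in terms of derived direct images on $\rB G$, which are represented by the two cochain complexes below.

\begin{theorem}[Taelman]\label{thm:general}
Let $R=\bZ[\frac1{d!}]$. Then in $\cD$ we have
\begin{enumerate}
\item $C^\bullet(T,R)\cong\bigoplus_k(\wedge^kV)[-k]$,
\item $C^\bullet(\rB T,R)\cong\bigoplus_k(\Sym^kV)[-2k]$.
\end{enumerate}
\end{theorem}

We do not need this for Theorems \ref{thm:half} and \ref{thm:integral}. To recover the general result as well, we give a separate proof in section \ref{sec:general}, again without derived exterior powers.

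\begin{remark}
The study of \eqref{eq:leray} goes back to Morita \cite{Morita} and to \cite{FTY}, in the language of differentiable torus bundles. The Euler class of such a bundle is classical, see for example \cite{Kahn}. Splitting a complex by means of one cohomology class for each of its cohomology modules is a standard device, used by Deligne in \cite{Deligne}. Section \ref{sec:integral} combines Steenrod's cup-one product \cite{Steenrod} with the quadratic form of Arf invariant one on $(\bZ/2)^2$. The sources of section \ref{sec:general} are given there.
\end{remark}

\section{The homotopy type of $\cM_1$}\label{sec:type}

The following description is well known. We include the argument to keep the paper independent of \cite{Taelman}. Recall that the homotopy type of an analytic stack, and hence its singular cohomology, is that of the classifying space of the groupoid attached to any atlas \cite{Behrend}.

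\begin{proposition}\label{prop:type}
For $\Lambda=\bZ^2$ and $G=\SL_2\bZ$, the map $J\colon\cM_1^\an\to\cM_{1,1}^\an$ has the homotopy type of $X\to\rB G$.
\end{proposition}

\begin{proof}
The curves $E_\tau=\bC/(\bZ+\bZ\tau)$, for $\tau$ in the upper half plane $\fH$, identify $\cM_{1,1}^\an$ with $[\fH/G]$. Forgetting the origin gives a map $\cM_{1,1}\to\cM_1$, which is the universal curve and so is smooth and surjective. Hence $\fH$ is also an atlas of $\cM_1^\an$. The arrows of the corresponding groupoid are the isomorphisms $f\colon E_\tau\to E_{\tau'}$, not required to preserve the origin.

Such an $f$ factors uniquely, also in families, as an isomorphism of elliptic curves followed by translation by $f(0)$. The first factor is given by an element $g\in G$ with $g\tau=\tau'$. If we identify $T$ with each $E_\tau$ by $(a,b)\mapsto a-b\tau$, then this factor becomes the standard action of $g$ on $T$. So, as a topological groupoid, ours is the action groupoid of $T\rtimes G$ acting on $\fH$ through $G$. The map $J$ forgets the translation. Since $\fH$ is contractible, on classifying spaces we obtain $\rB(T\rtimes G)\to\rB G$.
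\end{proof}

\section{Cohomology with $\bZ[\frac12]$-coefficients}\label{sec:half}

\subsection{The Euler class}
Let $R$ be any subring of $\bQ$ and put $C=C^\bullet(\rB T,R)$. Let $M$ be an $R[G]$-module that is free of finite rank over $R$. Its dual $M^\vee$ defines a local system on $X$. Restricting a class $u\in\rH^n(X,M^\vee)$ to the fiber $\rB T$ gives a linear map
\[
	\bar u\colon M\to\rH^n(\rB T,R).
\]

\begin{lemma}\label{lemma:hom}
We have $\rH^n(X,M^\vee)=\Hom_\cD(M[-n],C)$, and the morphism given by a class $u$ induces $\bar u$ on cohomology.
\end{lemma}

\begin{proof}
The complex $P=C_\bullet(\rE G,R)$ is a free resolution of $R$ over $R[G]$. By the Eilenberg--Zilber theorem, $\rH^\bullet(X,M^\vee)$ is the cohomology of
\[
	\Hom_G(P\otimes C_\bullet(\rB T,R),\,M^\vee)=\Hom_G(P\otimes M,\,C).
\]
As $P\otimes M$ is a free resolution of $M$, this proves the first claim. Restriction to the fiber is evaluation on a point of $\rE G$, which proves the second.
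\end{proof}

The reduced cochains of $\rB T$ form a $G$-stable subcomplex of $C$, whose lowest cohomology is $V$ in degree $2$. Truncating it gives a morphism $V[-2]\to C$ in $\cD$. By the lemma, this is a class
\[
	e\in\rH^2(X,V^\vee)\quad\text{with}\quad\bar e=\id_V,
\]
the \emph{Euler class}.

A map $f\colon M\to N$ induces $f^\ast\colon\rH^n(X,N^\vee)\to\rH^n(X,M^\vee)$, and the cup product of classes with coefficients in $M^\vee$ and $N^\vee$ has coefficients in $(M\otimes N)^\vee$. Let $\alpha\colon\wedge^2V\to V\otimes V$ be the map $x\wedge y\mapsto x\otimes y-y\otimes x$, and put
\[
	e\wedge e:=\alpha^\ast(e\cup e)\in\rH^4(X,(\wedge^2V)^\vee).
\]
Let $\sigma$ exchange the two factors of $V\otimes V$. Then $\sigma\alpha=-\alpha$, while graded commutativity gives $\sigma^\ast(e\cup e)=e\cup e$. Therefore
\begin{equation}\label{eq:two-torsion}
	2\,(e\wedge e)=0.
\end{equation}

\subsection{Divided powers of the Euler class}
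Write $S^k=\Sym^kV$.

\begin{proposition}\label{prop:split}
Assume that $d=2$ and that $e\wedge e=0$. Then $C\cong\bigoplus_kS^k[-2k]$ in $\cD$, and
\[
	\rH^n(X,R)\cong\bigoplus_{p+2k=n}\rH^p(G,S^k).
\]
\end{proposition}

\begin{proof}
Let $\mu_k\colon V\otimes S^{k-1}\to S^k$ be the multiplication map. We construct classes $e_k\in\rH^{2k}(X,(S^k)^\vee)$, starting with $e_0=1$ and $e_1=e$, such that
\begin{equation}\label{eq:recursion}
	\mu_k^\ast\,e_k=e\cup e_{k-1}\qquad(k\geq1).
\end{equation}
Let $k\geq2$, and put $\kappa=(1\otimes\mu_{k-1})\circ(\alpha\otimes1)$. The Koszul sequence
\[
	0\longrightarrow\wedge^2V\otimes S^{k-2}\overset{\kappa}{\longrightarrow}V\otimes S^{k-1}\overset{\mu_k}{\longrightarrow}S^k\longrightarrow0
\]
is exact: it says that the solutions of $xf+yg=0$ in $R[x,y]$ are the multiples of $(f,g)=(y,-x)$. By \eqref{eq:recursion} for $k-1$ we have
\[
	\kappa^\ast(e\cup e_{k-1})=(\alpha\otimes1)^\ast(e\cup e\cup e_{k-2})=(e\wedge e)\cup e_{k-2}=0.
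\]
So the long exact cohomology sequence of the dual of the Koszul sequence provides a class $e_k$ satisfying \eqref{eq:recursion}.

On the fiber, \eqref{eq:recursion} reads $\bar e_k(vf)=v\cdot\bar e_{k-1}(f)$ for $v\in V$ and $f\in S^{k-1}$. By induction, $\bar e_k$ is the identity of $S^k=\rH^{2k}(\rB T,R)$. By Lemma \ref{lemma:hom} the classes $e_k$ therefore define a morphism $\bigoplus_kS^k[-2k]\to C$ that is bijective on cohomology, that is, an isomorphism in $\cD$. The formula for $\rH^n(X,R)$ follows from the same lemma with $M=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Take $\Lambda=\bZ^2$, $G=\SL_2\bZ$ and $R=\bZ[\frac12]$. The determinant pairing identifies $V$ with $R^2$ as a $G$-module. By \eqref{eq:two-torsion} we have $e\wedge e=0$, and Propositions \ref{prop:type} and \ref{prop:split} give the theorem.
\end{proof}

\section{Cohomology with $\bZ$-coefficients}\label{sec:integral}

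We now take $R=\bZ$. Then $V^\vee=\Lambda$ and $(\wedge^2V)^\vee=\wedge^2\Lambda$, and the transpose of $\alpha$ is the exterior product $\Lambda\otimes\Lambda\to\wedge^2\Lambda$.

\begin{lemma}\label{lemma:wedge}
If $d=2$ then $e\wedge e=0$ in $\rH^4(X,\wedge^2\Lambda)$.
\end{lemma}

\begin{proof}
We view twisted cochains on $X$ as $G$-equivariant cochains on $\rE G\times\rB T$, and indicate the faces of a singular simplex by subscripts. Let $z$ be a cocycle representing $e$, so that
\begin{equation}\label{eq:cocycle}
	z_{jkl}+z_{ijl}=z_{ijk}+z_{ikl}\qquad(i<j<k<l).
\end{equation}
Then $e\wedge e$ is represented by $(z\wedge z)_{01234}=z_{012}\wedge z_{234}$. Consider the $3$-cochain
\[
	b_{ijkl}=z_{jkl}\wedge z_{ijl}-z_{ijk}\wedge z_{ikl}.
\]

We claim that $\delta b=-2\,z\wedge z$. This is Steenrod's formula for the cup-one product, and it can be checked as follows. To a triple $(\lambda,\mu,\nu)$ in $\Lambda$ assign the element $\lambda\wedge\mu+\lambda\wedge\nu+\mu\wedge\nu$. If two adjacent entries are replaced by two others with the same sum, then only the term involving both of them contributes to the change in this element. Write $ijk$ for $z_{ijk}$. By \eqref{eq:cocycle}, each arrow below is such a replacement, and its label is the resulting increase:
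\begin{gather*}
	(012,023,034)\xrightarrow{b_{0123}}(123,013,034)\xrightarrow{b_{0134}}(123,134,014)\xrightarrow{b_{1234}}(234,124,014),\\
	(012,023,034)\xrightarrow{b_{0234}}(012,234,024)\xrightarrow{-2z\wedge z}(234,012,024)\xrightarrow{b_{0124}}(234,124,014).
\end{gather*}
The two rows have the same endpoints, so their labels have the same sum. This is the claim.

Now define $q\colon\Lambda\to(\wedge^2\Lambda)/2=\bZ/2$ by $q(\lambda)=0$ for $\lambda\in2\Lambda$ and $q(\lambda)=1$ otherwise. This function is $G$-invariant, and inspection of the four elements of $\Lambda/2$ shows that
\[
	\lambda\wedge\mu\equiv q(\lambda)+q(\mu)+q(\lambda+\mu)\pmod2.
\]
Apply this to both terms of $b$. By \eqref{eq:cocycle} the two contributions $q(\lambda+\mu)$ cancel, leaving $b\equiv\delta(q\circ z)\pmod 2$. Lift $q\circ z$ to a $2$-cochain $a$ on $X$ with values in $\wedge^2\Lambda$. Then $b-\delta a=2c$ for some $3$-cochain $c$, and $2\,\delta c=-2\,z\wedge z$. Since the cochain groups are torsion-free, we conclude that $z\wedge z=-\delta c$.
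\end{proof}

With Proposition \ref{prop:split} this gives:

\begin{corollary}\label{cor:integral}
If $d=2$ then $C^\bullet(\rB T,\bZ)\cong\bigoplus_k(\Sym^kV)[-2k]$ in $\cD$, for every subgroup $G$ of $\Aut\Lambda$.\qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
By Proposition \ref{prop:type}, the sequence \eqref{eq:leray} is the hypercohomology spectral sequence of $\SL_2\bZ$ with coefficients in $C^\bullet(\rB T,\bZ)$. By Corollary \ref{cor:integral} this complex is the direct sum of its shifted cohomology modules, and both assertions follow.
\end{proof}

\section{Tori of arbitrary dimension}\label{sec:general}

Let $d$ be arbitrary, and put $R=\bZ[\frac1{d!}]$ and $L=\Lambda\otimes R$. The map $\varphi$ below is the transpose of the cochain map of \cite[\S3.1]{Taelman}. What we add is that it respects the Pontryagin product, by the computation familiar from the Hochschild--Kostant--Rosenberg map. This lets us pass to $\rB T$ through the bar construction of Eilenberg and Mac Lane \cite{EM}. For bar constructions and the formality of more general diagrams of Eilenberg--Mac Lane spaces, see Solomadin and Touz\'e \cite{ST}.

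\subsection{Chains on a torus}
Let $[\lambda_1|\cdots|\lambda_n]$ be the image in $T$ of the affine simplex with vertices $0,\lambda_1,\lambda_1+\lambda_2,\ldots,\lambda_1+\cdots+\lambda_n$, where $\lambda_i\in\Lambda$. These simplices span a subcomplex $A$ of $C_\bullet(T,R)$. It is the bar complex of the group $\Lambda$, and its inclusion is a quasi-isomorphism. It is a subalgebra for the Pontryagin product: the product of $[\lambda_1|\cdots|\lambda_m]$ and $[\mu_1|\cdots|\mu_n]$ is the signed sum of their $\binom{m+n}{m}$ shuffles. The algebra $\rH_\bullet(A)$ is the exterior algebra on $\rH_1(A)=L$. For these facts see \cite[V.5--6]{Brown}.

\begin{lemma}\label{lemma:phi}
Give $\wedge^\bullet L$ the zero differential. The map $\varphi\colon A\to\wedge^\bullet L$ defined by
\[
	\varphi[\lambda_1|\cdots|\lambda_n]=\tfrac1{n!}\,\lambda_1\wedge\cdots\wedge\lambda_n\qquad(n\leq d),
\]
and by zero in degrees $n>d$, is a quasi-isomorphism of differential graded algebras. It commutes with all endomorphisms of $\Lambda$.
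\end{lemma}

\begin{proof}
The last assertion is clear. Since $\wedge^nL=0$ for $n>d$, compatibility with differentials and products needs checking only in degrees at most $d$. Let $w_i$ be the wedge of $\lambda_1,\ldots,\lambda_{n+1}$ with $\lambda_i$ omitted. Then
\[
	n!\,\varphi\,\partial[\lambda_1|\cdots|\lambda_{n+1}]=w_1+\sum_{i=1}^n(-1)^i(w_i+w_{i+1})+(-1)^{n+1}w_{n+1}=0,
\]
so $\varphi$ is a chain map. The signed shuffles in a product all have the same image under $\varphi$, and $\binom{m+n}{m}\frac1{(m+n)!}=\frac1{m!\,n!}$, so $\varphi$ is multiplicative. It induces the identity on $\rH_1=L$, and hence an isomorphism on all homology.
\end{proof}

\subsection{Chains on the classifying space}
For an augmented differential graded $R$-algebra $A'$, let $B(A')$ be its bar construction. This is the total complex of $p\mapsto A'^{\otimes p}$, with inner faces given by the product and outer faces by the augmentation.

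\begin{proof}[Proof of Theorem \ref{thm:general}]
All chain complexes in this proof consist of free $R$-modules in non-negative degrees, so tensor products and duals preserve quasi-isomorphisms between them. In particular, (1) follows by dualizing Lemma \ref{lemma:phi}.

For (2), recall that $C_\bullet(\rB T,R)$ is naturally quasi-isomorphic to the total complex of $p\mapsto C_\bullet(T^p,R)$ \cite[\S5]{Dupont}. The Eilenberg--Zilber shuffle maps $A^{\otimes p}\to C_\bullet(T^p,R)$ are quasi-isomorphisms. Being natural and associative, they commute with the faces. By Lemma \ref{lemma:phi}, so do the quasi-isomorphisms $\varphi^{\otimes p}$. We obtain quasi-isomorphisms
\[
	C_\bullet(\rB T,R)\longleftarrow B(A)\longrightarrow B(\wedge^\bullet L)
\]
that commute with all endomorphisms of $\Lambda$.

The complex $B(\wedge^\bullet L)$ is the direct sum of the $G$-stable subcomplexes $B_k$ spanned by the tensors whose factors have degrees adding up to $k$. The endomorphism $\lambda\mapsto2\lambda$ of $\Lambda$ acts on $B_k$ as $2^k$. On the other hand, $\rH_\bullet(\rB T,R)$ is free over $R$ and vanishes in odd degrees, and the same endomorphism acts on $\rH_{2j}(\rB T,R)$ as $2^j$. Hence the homology of $B_k$ is $\rH_{2k}(\rB T,R)$, concentrated in degree $2k$.

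Only finitely many $B_k$ are non-zero in any given degree, so dualizing gives $C^\bullet(\rB T,R)\cong\bigoplus_kB_k^\vee$ in $\cD$. The only cohomology of $B_k^\vee$ is $\Sym^kV$ in degree $2k$. Truncation therefore identifies $B_k^\vee$ with $(\Sym^kV)[-2k]$, which proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Behrend} K.~Behrend, \emph{Cohomology of stacks}, in: Intersection theory and moduli, ICTP Lect. Notes XIX, 2004, 249--294.

\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CCS} F.~Callegaro, F.~R.~Cohen and M.~Salvetti, \emph{The cohomology of the braid group $B_3$ and of $SL_2(\bZ)$ with coefficients in a geometric representation}, Q. J. Math. 64 (2013), 847--889.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968), 107--126.

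\bibitem{Dupont} J.~L.~Dupont, \emph{Curvature and characteristic classes}, Lecture Notes in Mathematics 640, Springer, 1978.

\bibitem{EM} S.~Eilenberg and S.~Mac Lane, \emph{On the groups $H(\Pi,n)$, I}, Ann. of Math. 58 (1953), 55--106.

\bibitem{FTY} M.~Furusawa, M.~Tezuka and N.~Yagita, \emph{On the cohomology of classifying spaces of torus bundles and automorphic forms}, J. London Math. Soc. (2) 37 (1988), 520--534.

\bibitem{Kahn} P.~J.~Kahn, \emph{Symplectic torus bundles and group extensions}, New York J. Math. 11 (2005), 35--55.

\bibitem{Morita} S.~Morita, \emph{Characteristic classes of $T^2$-bundles}, in: Homotopy theory and related topics, Adv. Stud. Pure Math. 9, 1986, 135--148.

\bibitem{ST} G.~Solomadin and A.~Touz\'e, \emph{On formality of diagrams of Eilenberg--MacLane spaces}, arXiv:2604.22435.

\bibitem{Steenrod} N.~E.~Steenrod, \emph{Products of cocycles and extensions of mappings}, Ann. of Math. 48 (1947), 290--320.

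\bibitem{Taelman} L.~Taelman, \emph{Characteristic classes for curves of genus one}, Michigan Math. J. 64 (2015), 633--654. Section numbers refer to arXiv:1410.6708.

\end{thebibliography}

\end{document}
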